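# Twisting along an essential sphere produces at most one positive L-space knot

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, for every $n$, that at most one of the knots obtained by twisting an essential $n$-string tangle decomposition along an equator has a positive L-space surgery. The proof rests on a graded product formula for extremal link Floer homology.

## 1. Introduction

Which knots in $S^3$ can be surgered to an L-space? No description of these *L-space knots* in terms of their exteriors is known, but there are restrictions on the surfaces that the exteriors contain. L-space knots are fibered [Gh, Ni] and prime [Kr], and Lidman, Moore and Zibrowius proved that they have no essential Conway spheres [LMZ]. Call a sphere meeting a knot transversely *essential* if the corresponding planar surface in the exterior is incompressible and not boundary parallel. Baker and Moore expect the pattern to continue [BM, Conjecture 19].

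**Conjecture 1.1.** *For every $n\ge1$, no L-space knot has an essential sphere meeting it in $2n$ points.*

For $n\geq3$, this is known for special classes, such as knots of tunnel number one [GR] and, when $n\le5$, satellites [BMo2, LMZ]. The argument for $n=2$ uses a classification of tangle invariants by immersed curves, which is not available for more strands. This article gives an obstruction that applies to arbitrary tangles with any number of strands.

Let a sphere $S$ meet an oriented knot $K$ transversely in $2n\ge2$ points and split $S^3$ into balls $B_1$ and $B_2$. An **equator** is a simple closed curve $c\subset S\smallsetminus K$ that separates the $n$ points where $K$ enters $B_1$ from the $n$ points where it leaves. Equators always exist, and there are infinitely many if $n\geq2$. Write $D_-$ and $D_+$ for the discs of $S$ that contain the entering and the leaving points.

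Each tangle $T_i=K\cap B_i$ is a *string link*: its strands run from one disc to the other. We call $T_i$ a **braid** if it is vertical for some product structure on $B_i$ with ends $D_\pm$. Let $K_j$ be the knot obtained by inserting $j$ right-handed full twists along $c$. All the $K_j$ are decomposed by $S$ into the same two tangles, so $S$ is essential for all of them or for none.

An L-space knot is *positive* or *negative* according to the sign of the surgery slope.

**Main Theorem.** *Suppose that neither $T_1$ nor $T_2$ is a braid; this holds whenever $S$ is essential. Then at most one of the knots $K_j$, $j\in\mathbb Z$, is a positive L-space knot, and at most one is a negative L-space knot.*

This falls short of Conjecture 1.1, which predicts no L-space knots at all when $S$ is essential. For $n=1$ all the $K_j$ coincide, and we recover the primeness of L-space knots. For $n=2$ the result of [LMZ] is stronger on essential spheres. For $n\ge3$ the theorem is, to my knowledge, new. It says that any counterexample to the conjecture is isolated: every nontrivial twist along every equator gives a knot with no L-space surgery of the same sign.

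Manifolds with finite fundamental group are L-spaces [OS1]. We therefore obtain the following, which for Conway spheres is a consequence of work of Wu [Wu].

**Corollary 1.2.** *If $S$ is essential, then for all but at most two values of $j$, every nontrivial surgery on $K_j$ has infinite fundamental group.* ∎

The proof passes through the link $L(T_1,T_2)=K\cup c$. An *L-space link* is a link all of whose sufficiently large integral surgeries are L-spaces [GN, Liu]. Two positive L-space knots in the twist family make one of the links $K_j\cup c$ an L-space link. The Main Theorem then follows from an obstruction with no exceptions.

**Theorem 1.3.** *If $L(T_1,T_2)$ is an L-space link, then $T_1$ or $T_2$ is a braid.*

To prove this, we consider the Poincaré polynomial $P_L(q)$ of $\mathit{HFL}^-(L)$ in the top Alexander grading of $c$, where $q$ records the absolute Maslov grading. To a string link $T$ we attach a polynomial $P_T(q)$, the Poincaré polynomial of its sutured Floer homology in a suitable absolute grading.

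**Theorem 1.4.** $P_{L(T_1,T_2)}=P_{T_1}\cdot P_{T_2}$.

Each of these polynomials has the form $1+(1+q)R$, where $R$ has non-negative coefficients. For a string link, $R$ vanishes exactly when it is a braid. For an L-space link, $R$ contains only even powers of $q$. A product of two nontrivial factors never has this property.

Several ingredients have close antecedents.

- The incompatibility of L-space complexes with tensor products underlies Krcatovich's proof of primeness [Kr].
- Without gradings, Theorem 1.4 is an instance of Ni's product formula for horizontal decompositions [Ni]. It is also close to the self-pairing theorem of Petkova and Vértesi [PV]. The absolute grading is what we need, so we give a direct proof.
- Our Heegaard diagram is modelled on the open book diagrams of [HKM, BVV].
- Braid detection comes from the product theorem of Ni and Juhász, as in [Ma].
- Baker and Motegi used intervals of L-space slopes to study twist families in [BMo1, BMo2].

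Under its stated hypothesis, the Main Theorem is sharp.

**Example 1.5.** Write the unknot as the union of the rational tangles of slopes $0$ and $\infty$. The equators are the curves whose slope has odd numerator and odd denominator. A rational tangle is a braid exactly when its slope has distance one from that of $c$. If $c$ has slope $3/5$, the two distances are $3$ and $5$. So neither tangle is a braid, and $K_0$ is an L-space knot.

Excluding the last knot in each family will therefore require more of incompressibility than the failure of the tangles to be braids.

**Outline.** Section 2 derives the parity constraint for L-space links and relates such links to twist families. Section 3 defines $P_T$ and shows that it detects braids. Theorem 1.4 is proved in Section 4, and Theorem 1.3 and the Main Theorem in Section 5.

## 2. Link Floer homology and properties of L-space links

We work over $\mathbb F=\mathbb Z/2$. All graded vector spaces are finite-dimensional in each degree and vanish in large degrees. For such a space $W$, set
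$$P(W)=\sum_d(\dim W_d)\,q^d\in\mathbb Z((q^{-1})).$$
Differentials have degree $-1$.

**Lemma 2.1.** *Let $C$ be a graded complex, filtered by subcomplexes $\cdots\subset C_{s-1}\subset C_s\subset\cdots$ with union $C$ and intersection $0$. Let $\iota_s\colon H_*(C_{s-1})\to H_*(C_s)$ be induced by inclusion. Then*
$$P(H_*(\operatorname{gr}C))=P(H_*(C))+(1+q)\sum_sP(\ker\iota_s).$$

*Proof.* The long exact sequence of the pair gives
$$P(H_*(C_s/C_{s-1}))=P(\operatorname{coker}\iota_s)+qP(\ker\iota_s).$$
Moreover,
$$P(\operatorname{coker}\iota_s)=P(\ker\iota_s)+P(H_*(C_s))-P(H_*(C_{s-1})).$$
Substitute and sum over $s$. In each degree the sum is finite and telescopes. ∎

Let $L=K\cup c$ be an oriented two-component link with $c$ unknotted and $\operatorname{lk}(K,c)=n>0$. Take an admissible multi-pointed Heegaard diagram $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta,\mathbf w,\mathbf z)$ for $L$, with a single pair of basepoints $w_0,z_0$ on $c$.

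We follow the conventions of [OS2]. The surface $\Sigma$ is oriented as the boundary of the $\alpha$-handlebody, and inside this handlebody $L$ runs from $\mathbf w$ to $\mathbf z$. The $\alpha$-boundary of a domain $\phi\in\pi_2(\mathbf x,\mathbf y)$ runs from $\mathbf x$ to $\mathbf y$.

The complex $\mathit{CF}^-$ has one variable $U_i$ for each $w_i$. Its absolute Maslov grading $M$ depends only on $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta,\mathbf w)$ and is normalized so that the top class of $\mathit{HF}^-(S^3)=\mathbb F[U]$ has degree $0$. There are two Alexander filtrations $A_K$ and $A_c$, with values in $\mathbb Z+\frac n2$, and
$$A_c(\mathbf x)-A_c(\mathbf y)=n_{z_0}(\phi)-n_{w_0}(\phi).$$
Each $U_i$ lowers $M$ by two and lowers the filtration of its own component by one. Let $\mathfrak A(s,t)$ be the subcomplex where $A_K\le s$ and $A_c\le t$; we allow $s=\infty$. We use four standard facts.

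1. The graded homologies of the $\mathfrak A(s,t)$, and the homology $\mathit{HFL}^-(L,(s,t))$ of the associated graded complex, are invariants of $L$ [OS2, MOS].
2. Forgetting $K$ gives the knot Floer complex of $c$, with filtration shifted by $\frac n2$ [OS2, BG]. Since $c$ is unknotted, $H_*(\mathfrak A(\infty,t))\cong\mathbb F[U]$, with top class in degree $-2\max(0,\frac n2-t)$.
3. The diagram has generators with $A_c=\frac n2$ and generators with $A_c=-\frac n2$. Indeed, $\widehat{\mathit{HFL}}(L)$ is nonzero at $A_c=\frac n2$ by the spectral sequence that forgets $K$, and hence at $A_c=-\frac n2$ by symmetry [OS2, Sections 7 and 8].
4. If $L$ is an L-space link, then $H_*(\mathfrak A(s,t))\cong\mathbb F[U]$ for all $s$ and $t$. This follows from the large surgery formula [MO]; see [GN, Liu].

We define
$$P_L=\sum_sP\big(\mathit{HFL}^-(L,(s,\tfrac n2))\big).$$

**Lemma 2.2.** *We have $P_L=1+(1+q)R_L$, where $R_L$ has non-negative coefficients. If $L$ is an L-space link, then $R_L$ contains only even powers of $q$.*

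*Proof.* Each inclusion $\mathfrak A(s,t)\subset\mathit{CF}^-$ induces an isomorphism on homology after inverting $U$. So whenever $H_*(\mathfrak A(s,t))\cong\mathbb F[U]$, this group injects into $\mathit{HF}^-(S^3)$ and lies in even degrees.

Set $Q_s=\mathfrak A(s,\frac n2)/\mathfrak A(s,\frac n2-1)$. These complexes filter $Q_\infty$, and
$$H_*(Q_s/Q_{s-1})=\mathit{HFL}^-(L,(s,\tfrac n2)).$$
By (2) and the preceding paragraph, $H_*(Q_\infty)$ is one-dimensional and lies in degree $0$. Lemma 2.1 gives the first statement, with $R_L$ counting subspaces of the groups $H_*(Q_s)$.

Now let $L$ be an L-space link. By (4), the map
$$H_*(\mathfrak A(s,\tfrac n2-1))\to H_*(\mathfrak A(s,\tfrac n2))$$
is an injection between groups supported in even degrees. Its cokernel is $H_*(Q_s)$, which is therefore supported in even degrees too. ∎

We next produce L-space links from twist families. Recall that all sufficiently large surgeries on a positive L-space knot are L-spaces [OS3].

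**Lemma 2.3.** *If $K_i$ and $K_j$ are positive L-space knots with $i<j$, then $K_j\cup c$ is an L-space link.*

*Proof.* Put $k=j-i$. For an integer $N>kn^2$, let $Z_N$ be the exterior of $c$ in $S^3_N(K_j)$, with slopes measured in the standard framing of $c\subset S^3$. Then $b_1(Z_N)=1$, and the rational longitude has slope $n^2/N$, which lies in $(0,\frac1k)$. Surgery on $c$ with slope $\frac1k$ undoes $k$ twists. Hence
$$Z_N(\infty)=S^3_N(K_j),\qquad Z_N(\tfrac1k)=S^3_{N-kn^2}(K_i).$$
Both are L-spaces for all $N\geq N_0$, for some $N_0$.

By a theorem of Rasmussen and Rasmussen [RR, Theorem 1.6], if a manifold with torus boundary has two L-space fillings, then its L-space slopes form an interval in the circle of slopes. This interval omits the rational longitude. Of the two arcs joining $\frac1k$ to $\infty$, it must therefore contain $[\frac1k,+\infty]$. So $(N,p)$-surgery on $K_j\cup c$ is an L-space for all $N\geq N_0$ and $p\ge1$. ∎

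## 3. Detection of braids

Let $T$ be an oriented $n$-strand string link in a ball $B$ with equator $c$, all of whose strands enter through the same disc. Its exterior $E_T$ is a balanced sutured manifold, whose sutures are $c$ and one meridian of each strand.

Choose a sutured Heegaard diagram for $E_T$ [J1] and cap off its $n$ meridional boundary circles. The result is a surface $\Sigma_T\subset B$ with boundary $c$, meeting the strands transversely in points $z_1,\dots,z_n$. It carries curve systems $\boldsymbol\alpha^T$ and $\boldsymbol\beta^T$, each with $g(\Sigma_T)$ curves. Compressing along $\boldsymbol\alpha^T$ gives a disc parallel to the entrance disc, and compressing along $\boldsymbol\beta^T$ gives one parallel to the exit disc. The strands are vertical in both product regions. If $T$ is a braid, we take $\Sigma_T$ to be a disc with no curves.

Collapsing $\partial\Sigma_T$ to a basepoint $w_0$ gives a pointed Heegaard diagram for $S^3$. Its generators thus have an absolute Maslov grading $M_T$. Let $C_T$ be the complex on these generators whose differential counts discs avoiding $w_0,z_1,\dots,z_n$. Then $H_*(C_T)=\mathit{SFH}(E_T)$. We fix such a diagram for each $T$ and define $P_T=P(H_*(C_T))$, using the grading $M_T$.

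**Lemma 3.1.** *We have $P_T=1+(1+q)R_T$, where $R_T$ is a Laurent polynomial with non-negative coefficients. It vanishes if and only if $T$ is a braid.*

*Proof.* The diagram for $S^3$ has no nonzero periodic domain avoiding $w_0$. So the total multiplicity at $z_1,\dots,z_n$ defines a filtration on $\widehat{\mathit{CF}}(S^3)$, with associated graded complex $C_T$. Since $\widehat{\mathit{HF}}(S^3)=\mathbb F$ lies in degree $0$, Lemma 2.1 gives the first statement.

In particular, $\mathit{SFH}(E_T)\neq0$. The manifold $E_T$ is irreducible because $T$ has no closed components, so it is taut [J1, Proposition 9.18]. A taut balanced sutured manifold that is not a product has sutured Floer homology of rank at least two [J2, Theorem 9.7]; see also [Ni]. Hence $R_T=0$ implies that $E_T$ is a product. The product structure extends over the neighborhoods of the strands, so $T$ is a braid. The converse is immediate. ∎

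## 4. Pairing calculations

Throughout this section $L=L(T_1,T_2)$. We build a diagram for $L$ whose top Alexander grading splits along $c$.

### 4.1. The Heegaard diagram

Let $(\Sigma_1,\boldsymbol\alpha^1,\boldsymbol\beta^1,z_1,\dots,z_n)$ be the diagram of Section 3 for $T_1$. Choose a diagram $(\Sigma_2,\boldsymbol\alpha^2,\boldsymbol\beta^2)$ of the same kind for $T_2$, but label it so that $\boldsymbol\alpha^2$ is on the side of $D_-$. Call its marked points $w_1,\dots,w_n$.

The closed surface $\Sigma=\Sigma_1\cup_c\Sigma_2$ splits $S^3$ into handlebodies $H_\alpha\supset D_-$ and $H_\beta\supset D_+$. The knot $K$ meets each in $n$ trivial arcs, and those in $H_\alpha$ run from $\Sigma_2$ to $\Sigma_1$. Orient $\Sigma$ as $\partial H_\alpha$ and $c$ as $\partial\Sigma_1$. Then $\operatorname{lk}(K,c)=n$.

Choose points $w_0,z_0\in c$. They divide $c$ into an arc $c_\alpha$ from $w_0$ to $z_0$ and an arc $c_\beta$ from $z_0$ to $w_0$. In $D_-$, join the interior of $c_\beta$ to the $n$ points of $K$ by disjoint arcs. We call thin neighborhoods of these arcs **fingers**.

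Compressing $\Sigma_k$ along $\boldsymbol\alpha^k$ gives a copy of $D_-$. So each finger has a copy in $\Sigma_k$ disjoint from $\boldsymbol\alpha^k$. Its two copies form a disc in $\Sigma$ that contains one point of $\mathbf z$ and one point $w_i$. Call this disc $F_i$ and its boundary $\alpha_i$.

In the same way, fingers in $D_+$ starting on $c_\alpha$ give disjoint discs $G_i\ni w_i$ with boundaries $\beta_i$. We call the intervals $F_i\cap c\subset c_\beta$ and $G_i\cap c\subset c_\alpha$ the **mouths** of the fingers.

Choose the fingers in $\Sigma_1$ to be thin and in general position, so that the following holds.

$(*)$ *For each $i\geq1$, a short path joins $z_i$ to a point outside all the fingers. It crosses the boundaries of the two fingers containing $z_i$ once each, and it crosses no other curve.*

Set $\boldsymbol\alpha=\boldsymbol\alpha^1\cup\boldsymbol\alpha^2\cup\{\alpha_1,\dots,\alpha_n\}$, and define $\boldsymbol\beta$ likewise. The arc $c_\alpha$ misses $\boldsymbol\alpha$, and $c_\beta$ misses $\boldsymbol\beta$. Push $c_\alpha$ into $H_\alpha$ and $c_\beta$ into $H_\beta$. This exhibits $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta,\mathbf w,\mathbf z)$ as a multi-pointed diagram for $L$, with $w_0,z_0$ on $c$.

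The diagram is admissible. Since $H_2(S^3)=0$, a periodic domain avoiding $\mathbf w$ has the form $\sum_{i=1}^n p_i(F_i-G_i)$. It has multiplicity $p_i$ at the mouth of $F_i$ and $-p_i$ at the mouth of $G_i$. So a nonzero one takes both signs.

### 4.2. The top Alexander grading

For a generator $\mathbf x$, let $k(\mathbf x)$ be the number of its coordinates in $\Sigma_1$. Write $g_1=g(\Sigma_1)$, so that $g_1\le k(\mathbf x)\le g_1+n$.

**Lemma 4.1.** $A_c(\mathbf x)=\frac n2-(k(\mathbf x)-g_1)$.

*Proof.* Let $\phi\in\pi_2(\mathbf x,\mathbf y)$. Following $c_\beta$ from $z_0$ to $w_0$ gives
$$n_{w_0}(\phi)-n_{z_0}(\phi)=\partial\phi\cdot c_\beta=\partial_\alpha\phi\cdot c.$$
The chain $\partial_\alpha\phi$ runs from $\mathbf x$ to $\mathbf y$, so it enters $\Sigma_1$ algebraically $k(\mathbf y)-k(\mathbf x)$ times. Each entry contributes $-1$ to its intersection with $c=\partial\Sigma_1$. Thus
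$$A_c(\mathbf x)-A_c(\mathbf y)=k(\mathbf y)-k(\mathbf x),$$
and $A_c+k$ is constant. Since $k$ takes at most $n+1$ consecutive values, fact (3) of Section 2 determines the constant. ∎

Call $\mathbf x$ a **top generator** if $k(\mathbf x)=g_1$. Its coordinates in $\Sigma_1$ then lie on $\boldsymbol\alpha^1\cap\boldsymbol\beta^1$, and its coordinates on the curves $\alpha_i$ and $\beta_i$ all lie in $\Sigma_2$. So the top generators are exactly the unions $\mathbf x_1\cup\mathbf x_2$, where $\mathbf x_1$ is a generator of $C_{T_1}$ and $\mathbf x_2$ is a tuple in $\Sigma_2$ occupying all the remaining curves.

By Lemma 4.1, $P_L=P(H_*(C^{\mathrm{top}}))$, where $C^{\mathrm{top}}$ is the free $\mathbb F[U_1,\dots,U_n]$-module on the top generators. Its differential counts discs that avoid $w_0$ and all of $\mathbf z$.

**Lemma 4.2.** *Let $\phi$ be a non-negative domain between top generators that avoids $w_0$ and $\mathbf z$. Then $\phi$ has multiplicity zero along $c$, and its boundary contains no part of $\alpha_i\cap\Sigma_1$ or $\beta_i\cap\Sigma_1$.*

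*Proof.* There is no corner of $\phi$ on the arc $\alpha_i\cap\Sigma_1$. So the multiplicity of $\phi$ changes by a constant $m_i$ whenever we cross this arc into $F_i$, including at its two ends on $c$. Define $m_i'$ in the same way for $G_i$.

Walk around $c$, starting at $z_0$, where the multiplicity is zero. The multiplicity is $m_i$ in the mouth of $F_i$, is $m'_i$ in the mouth of $G_i$, and is zero elsewhere. Therefore $m_i,m_i'\ge0$.

For $i\geq1$, suppose that $z_i\in F_a\cap G_b$. Since $n_{z_i}(\phi)=0$, the multiplicity at the far end of the path in $(*)$ is $-m_a-m'_b$. This is non-negative, so $m_a=m'_b=0$. Every finger in $\Sigma_1$ contains some $z_i$, so all the $m_i$ and $m'_i$ vanish. ∎

**Lemma 4.3.** *For top generators,*
$$M(\mathbf x_1\cup\mathbf x_2)=M_{T_1}(\mathbf x_1)+M_2(\mathbf x_2),$$
*where the function $M_2$ depends only on the part of the diagram in $\Sigma_2$.*

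*Proof.* The Maslov grading does not involve $\mathbf z$, so we forget these basepoints. Retract every finger in $\Sigma_1$ along its core arc into a small collar of $c$. This isotopy avoids $\mathbf w$ and the coordinates of the top generators, so it does not change their gradings.

Afterwards, the inner boundary of the collar is disjoint from all the curves and lies in the region of $w_0$. The diagram is now a connected sum at $w_0$ of two diagrams for $S^3$. One is the diagram of Section 3 for $T_1$. The other is obtained by capping off $\Sigma_2$ with a disc and closing up the fingers with short arcs. Let $M_2$ be the Maslov grading in this second diagram. Absolute gradings add under connected sum, by the Künneth formula for the complexes in which all of $\mathbf w$ is blocked. ∎

### 4.3. The product formula

**Proposition 4.4.** *Let $b_1\subset B_1$ be a braid that joins the points of $K\cap S$ in the same pairs as $T_1$. Then*
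$$P_{L(T_1,T_2)}=P_{T_1}\cdot P_{L(b_1,T_2)}.$$

*Proof.* By Lemma 4.2, every domain counted in $C^{\mathrm{top}}$ is a sum of two domains with disjoint supports. One is a domain of the sutured diagram for $T_1$. The other lies in the interior of $\Sigma_2$.

In the cylindrical formulation of [Lip], a holomorphic representative is the disjoint union of representatives of the two pieces. For a generic almost complex structure and total index one, one of the pieces consists of trivial strips. Hence
$$C^{\mathrm{top}}=C_{T_1}\otimes_{\mathbb F}C_2,$$
where $C_2$ is generated over $\mathbb F[U_1,\dots,U_n]$ by the tuples $\mathbf x_2$ and counts curves in the interior of $\Sigma_2$. By Lemma 4.3 this is an equality of graded complexes, when $C_2$ is graded by $M_2$. Therefore
$$P_{L(T_1,T_2)}=P_{T_1}\cdot P(H_*(C_2)).$$

The graded complex $C_2$ depends only on $\Sigma_2$, its curves and basepoints, and the almost complex structure there. We may keep all of these unchanged when we replace $T_1$ by $b_1$. Since $P_{b_1}=1$, the same formula gives $P(H_*(C_2))=P_{L(b_1,T_2)}$. ∎

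**Lemma 4.5.** *If $b_1$ and $b_2$ are braids whose union is a knot, then $P_{L(b_1,b_2)}=1$.*

*Proof.* Here $\Sigma_2$ is a disc, and it is identified with both $D_-$ and $D_+$ by the product structure of $B_2$. We were free to choose the fingers. Place $w_1,\dots,w_n$ along an arc in $\Sigma_2$ from $w_0$ to $z_0$, and let the fingers $F_i$ and $G_i$ approach this arc from opposite sides.

In $\Sigma_2$, the curves $\alpha_i$ and $\beta_i$ then meet in two points, which bound a bigon containing $w_i$. There are no other intersections in $\Sigma_2$, and these bigons are its only regions disjoint from $c$. Thus
$$C_2\cong\bigotimes_{i=1}^n\Big(\mathbb F[U_i]\xrightarrow{\ U_i\ }\mathbb F[U_i]\Big),$$
which has one-dimensional homology. So $P_{L(b_1,b_2)}$ is a single monomial. By Lemma 2.2, it equals $1$. ∎

*Proof of Theorem 1.4.* Choose braids $b_i\subset B_i$ that join the endpoints in the same pairs as the $T_i$. Proposition 4.4 gives
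$$P_{L(T_1,T_2)}=P_{T_1}\,P_{L(b_1,T_2)}.$$
Apply the proposition again with the roles of the balls exchanged. The discs $D_+$ and $D_-$ are exchanged as well, since $K$ enters $B_2$ through $D_+$. The oriented link is unchanged, because in both cases $c$ is oriented to link $K$ positively. We obtain
$$P_{L(b_1,T_2)}=P_{T_2}\,P_{L(b_1,b_2)},$$
and the last factor is $1$ by Lemma 4.5. ∎

## 5. Proof of the Main Theorem

*Proof of Theorem 1.3.* Write $P_{T_i}=1+(1+q)R_i$ as in Lemma 3.1, and $P_L=1+(1+q)R_L$ as in Lemma 2.2. Theorem 1.4 gives
$$R_L=R_1+R_2+(1+q)R_1R_2.$$
Suppose that neither $T_1$ nor $T_2$ is a braid. Then $R_1$ and $R_2$ are nonzero and have non-negative coefficients. So $(1+q)R_1R_2$ contains two consecutive powers of $q$ with positive coefficients, and neither can cancel against $R_1+R_2$. Hence $R_L$ contains an odd power of $q$. By Lemma 2.2, $L$ is not an L-space link. ∎

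*Proof of the Main Theorem.* First suppose that some $T_i$ is a braid. If $n\geq2$, a vertical disc separating its strands compresses $S$. If $n=1$, the annulus determined by $S$ is boundary parallel. So when $S$ is essential, neither tangle is a braid.

Now assume that neither is a braid, and that $K_i$ and $K_j$ are positive L-space knots with $i<j$. By Lemma 2.3, $K_j\cup c$ is an L-space link. It has the form $L(T_1',T_2)$, where $T_1'$ is $T_1$ composed with $j$ full twists. Composing with a braid does not affect whether a string link is a braid, so this contradicts Theorem 1.3.

Mirroring takes the family $\{K_j\}$ to the twist family of the mirror of $K$. It exchanges positive and negative L-space knots and preserves the hypothesis. This proves the statement about negative L-space knots. ∎
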